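\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Dbar}{\overline{D}_{\mathrm{sg}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
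\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title[Categories of singularities and semi-orthogonal decompositions]
{Equivalences of triangulated categories of singularities and semi-orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine which dg equivalences between the categories of singularities of two Gorenstein
projective schemes $X$ and $Y$ come from semi-orthogonal decompositions.
There is exactly one obstruction, and it lies in $K_{-1}(Y\times X)$.
When it vanishes, $D^b(X)$ and $D^b(Y)$ become equivalent after smooth and proper categories
are glued to them.
\end{abstract}
\maketitle

14F08, 14B05, 18G80, 19D35

\tableofcontents

\section{Introduction}

The triangulated category of singularities $\Dsg(X)=D^b(X)/\Perf(X)$ of a projective scheme $X$
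retains the part of $D^b(X)=D^b(\mathrm{coh}(X))$ which is due to the singular points.
It does not change when a smooth and proper component is removed by a
semi-orthogonal decomposition (SOD), and this explains Kn\"orrer periodicity (\cite{Orlov2}).
In good cases so much can be removed that only the derived category of a finite dimensional
algebra is left.
This happens for some rational surfaces (\cite{KKS}), for Kawamata's $3$-folds with an ordinary
double point (\cite{Kawamata}, see also \cite{KS}), and for some cone singularities (\cite{KP}).

These decompositions are built from special sheaves or exceptional collections,
whose existence is either assumed or checked on examples.
In the opposite direction there are necessary conditions, such as $K_{-1}(X)=0$ (\cite{KPS}).
Behind both kinds of results lies one question: does $\Dsg(X)$ determine $D^b(X)$
up to smooth and proper components?

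In this paper we answer this question for all Gorenstein projective schemes.
There is no restriction on the dimension or on the singular locus.
The answer is positive up to a single obstruction class, which can be non-zero.
All functors are dg functors, and $\Dbar$ denotes the Karoubian envelope of $\Dsg$.

\vskip 1pc

After fixing the notation in \S2, we show in \S3 that $\Dbar(X)$ has a saturatedness property.
We apply it to a product of two schemes in \S4, and obtain a kernel for any functor:

\begin{Thm}[= Theorem~\ref{kernel}]
Let $X,Y$ be Gorenstein projective schemes.
Then any functor $\Phi:\Dsg(Y)\to\Dbar(X)$ is a direct summand of one induced by a
Fourier--Mukai functor $D^b(Y)\to D^b(X)$ whose kernel is perfect over both factors.
There is a class $o(\Phi)\in K_{-1}(Y\times X)$ which vanishes if and only if
$\Phi$ itself is induced in this way.
\end{Thm}

The main result is proved in \S5:

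\begin{Thm}[= Theorem~\ref{main}]
Let $X,Y$ be Gorenstein projective schemes and let $\Phi:\Dbar(Y)\to\Dbar(X)$ be an equivalence.
Then $o(\Phi)=0$ if and only if $\Phi$ is induced by a pair of SOD's of one category
\[
\cG=\langle D^b(X),\cS_X\rangle=\langle D^b(Y),\cS_Y\rangle
\]
in which $D^b(X),D^b(Y)$ are admissible and $\cS_X,\cS_Y$ are smooth and proper.
In this case we can take $\cS_Y$ to be glued from two copies of any given smooth and proper
categorical resolution of $X$.
\end{Thm}

Either scheme may be replaced by a Gorenstein finite dimensional algebra.
In \S6 we compute the obstruction group in this case.
We find that, after exceptional objects are added,
a decomposition of the type in \cite{Kawamata} exists as soon as the known necessary conditions hold:

\begin{Thm}[= Theorem~\ref{algebra}]
Let $X$ be a Gorenstein projective scheme such that $HH_{-i}(X)=0$ for $i\ge2$,
and let $R$ be a Gorenstein finite dimensional algebra.
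Then there is a category
\[
\cG=\langle D^b(X),E_1,\dots,E_m\rangle=\langle \cT^{\perp},\cT\rangle,\qquad \cT\cong D^b(R),
\]
with $D^b(X),\cT$ admissible, the $E_i$ exceptional and $\cT^\perp$ smooth and proper,
if and only if $\Dbar(X)\cong\Dsg(R)$ and $K_{-1}(X)=0$.
\end{Thm}

The assumption on Hochschild homology holds for every Gorenstein canonical $3$-fold
with $H^2(\cO_X)=H^3(\cO_X)=0$.
In \S7 we deduce a local-to-global principle, and we give a quartic surface with
$K_{-1}(X)=0$ for which the obstruction does not vanish.

The category $\cG$ is non-commutative, and we do not claim that it is the derived category
of a variety.
The Gorenstein assumption is essential for our proofs.

\vskip 1pc

We mention the closest earlier results.
Kernels of functors between bounded derived categories are studied in \cite{BZNP},
and their descent to $\Dsg$ in \cite{DLM}.
Kernels of $2$-periodic functors between matrix factorizations of isolated singularities are
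constructed in \cite{Dyckerhoff}.
The full faithfulness in Theorem~\ref{kernel} is a variant of Keller's theorem \cite{Keller}.
For finite dimensional algebras, equivalences given by bimodules are studied in
\cite{Wang} and \cite{Dalezios}, and suitable recollements are known to produce them (\cite{Qin}).
The argument in \S3 adapts that of Bondal and Van den Bergh \cite{BvdB}.
The idea of turning a retraction into a localization by gluing, which is used in \S5,
comes from Efimov's work \cite{Efimov}.
Here it has to be carried out without adding any further singular component.

The base field $k$ is algebraically closed and of characteristic $0$.

\section{Smooth categories and Gorenstein models}

A \emph{category} is a pretriangulated dg category over $k$, or equivalently a $k$-linear stable
$\infty$-category.
Functors, natural transformations, fiber products and tensor products are understood in the
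derived sense.
Thus the functors $\cB\to\cA$ form a category $\Fun(\cB,\cA)$ in which we can take cones.
We write $\fib(f)=\cone(f)[-1]$ and $\Hom=H^0\RHom$.
In an SOD $\langle\cA,\cB\rangle$ there are no morphisms from $\cB$ to $\cA$.
A subcategory is \emph{admissible} if its inclusion $i$ has both adjoints $i^L,i^R$.

We denote by $\Ind\cA$ the derived category of dg modules over $\cA$.
Its compact objects form the Karoubian envelope $\overline{\cA}$.
If $\cP\subset\cA$ is thick, then we identify $\Ind(\cA/\cP)$ with $\cP^\perp\subset\Ind\cA$.
Tensor products of categories are taken to be Karoubian.

A complex of vector spaces is \emph{finite} if its total cohomology is finite dimensional.
A category is \emph{proper} if all $\RHom(x,y)$ are finite, and \emph{smooth} if its diagonal
bimodule is perfect.
Smooth categories are always assumed to be Karoubian.
We use two properties.

\begin{enumerate}
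\item[(S1)] If $\cB$ is smooth, then any functor $\cB\to\cA$ is a compact object of
$\Fun(\cB,\Ind\cA)=\Ind(\cB^{\op}\otimes\cA)$.
In particular a dg module over $\cB$ with finite values is representable
(\cite{TV} Lemma 2.8).

\item[(S2)] A category $\langle\cA,\cB\rangle$ is smooth if and only if $\cA$ and $\cB$ are smooth
and the bimodule $(a,b)\mapsto\RHom(a,b)$ is perfect (\cite{LS} Theorem 3.24).
\end{enumerate}

A finite dimensional algebra is \emph{Gorenstein} if it has finite injective dimension over itself
on both sides.
In order to treat schemes and algebras together, we call a dg algebra $A$ a
\emph{Gorenstein model} if it is either such an algebra, or $\RHom(P,P)$ for a classical generator
$P$ of $\Perf(X)$ on a Gorenstein projective scheme $X$.
Let $D^b(A)$ be the category of right dg $A$-modules which are finite over $k$, and let
$\Dsg(A)=D^b(A)/\Perf(A)$.
In the geometric case we have $\Perf(A)=\Perf(X)$ and $D^b(A)=D^b(X)$
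(\cite{BvdB} Theorem A.1 and its proof).
We recall the following facts.

\begin{enumerate}
\item[(G1)] $A^{\op}$ is a Gorenstein model, and $x\mapsto x^\vee=\RHom_A(x,A)$ is an
anti-equivalence $D^b(A)\to D^b(A^{\op})$ which preserves perfect objects.

\item[(G2)] An object $x\in D^b(A)$ is perfect if and only if $\RHom(x,y)$ is finite for all
$y\in D^b(A)$, and if and only if $\RHom(y,x)$ is finite for all $y\in D^b(A)$.
For the first equivalence one tests on simple objects $y$, and the second follows by (G1).

\item[(G3)] $D^b(A)$ is smooth (\cite{Lunts} Theorem 6.3, \cite{ELS}).

\item[(G4)] If $A,B$ are Gorenstein models, then $D^b(B^{\op}\otimes A)$ is the bounded derived
category of coherent $\cO_Z\otimes\Lambda$-modules for a Gorenstein projective scheme $Z$ and a
Gorenstein finite dimensional algebra $\Lambda$.
The external product
\[
D^b(B^{\op})\otimes D^b(A)\to D^b(B^{\op}\otimes A)
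\]
is an equivalence.
Indeed it is fully faithful by the K\"unneth formula.
Its image generates by \cite{Lunts} \S6 for two schemes, and by the radical filtration if one
factor is an algebra.
\end{enumerate}

\section{Saturatedness of the triangulated category of singularities}

Let $Z$ and $\Lambda$ be as in (G4).
In this section a \emph{module} is a coherent right $\cO_Z\otimes\Lambda$-module,
$\cC$ is the bounded derived category of modules, and $\cT$ is its quotient by the perfect complexes.
In $\cT$ the groups $\Hom(x,y[j])$ are in general non-zero for infinitely many $j$,
so the theorem of \cite{BvdB} does not apply directly.
Nevertheless we have:

\begin{Thm}\label{saturated}
The spaces $\Hom_{\cT}(x,y)$ are finite dimensional.
If $H\in\Ind\cT$ and $\Hom(x,H)$ is finite dimensional for every $x\in\cT$,
then $H$ belongs to $\overline{\cT}$.
\end{Thm}

There is an integer $d$ such that the duality
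$\mathbf D=R\mathcal Hom(\bullet,\cO_Z\otimes\Lambda)$ between right and left modules
sends any module to a complex with cohomology in the degrees $[0,d]$.
Any $y\in\cC$ has a bounded above resolution $V^\bullet$ by finite sums of modules
$\cO_Z(-m)\otimes\Lambda$.
We denote by $y_l$ the quotient complex $(\cdots\to V^{-l-1}\to V^{-l})$.
The morphism $y\to y_l$ has a perfect cone.

The reason for the theorem is that $\cT$ is strongly generated without the use of shifts:

\begin{Lem}\label{noshift}
There are an object $G_0\in\cT$ and an integer $n$ such that every object of $\cT$ is a direct
summand of an object having a filtration of length $n$ whose quotients are direct summands of
finite sums of copies of $G_0$.
\end{Lem}

\begin{proof}
We first show that any $x\in\cC$ is isomorphic in $\cT$ to a complex with cohomology in $[0,d]$.
Replacing $x$ by $x_0$, we may assume that $x\in\cC^{\le0}$.
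Then $y=\mathbf Dx$ has no cohomology in negative degrees, so $y_0$ is quasi-isomorphic to a module.
Thus $\mathbf D(y_0)$ is the required complex.

The category $\cC$ has a strong generator.
This is \cite{Rouquier} Theorem 7.38 if $\Lambda=k$, and the general case follows by filtering
complexes by the powers of the radical of $\Lambda$.
Replacing the generator by the sum of its cohomologies, we obtain a module $G$ and an integer $n$
with the following property.
Any object of $\cC$ is a direct summand of some $W$ with a filtration
$0=W_0\to\dots\to W_n=W$ whose quotients $Q_j$ are finite sums of objects $G[-p]$.

We can cut such a $W$ at any integer $m$.
Write $Q_j=Q'_j\oplus Q''_j$, where $Q'_j$ collects the summands with $p\le m+n-j$.
We construct triangles $W'_j\to W_j\to W''_j$, where $W'_j$ is filtered by $Q'_1,\dots,Q'_j$ and
$W''_j$ by $Q''_1,\dots,Q''_j$.
Given the triangle for $j-1$, the composite $Q'_j[-1]\to W_{j-1}\to W''_{j-1}$ is zero,
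because its source lies in $\cC^{\le m+n-j+1}$ and its target in $\cC^{\ge m+n-j+2}$.
Hence we have a lift $Q'_j[-1]\to W'_{j-1}$.
We let $W'_j$ be its cone, and $W''_j=\cone(W'_j\to W_j)$.
We end with a triangle $W'\to W\to W''$ in which $W'$ involves only $p<m+n$
and $W''$ only $p>m$.

Let $x$ be a direct summand of $W$ with cohomology in $[0,d]$.
We cut $W$ at $m=d$.
Then $\Hom(x,W'')=0$, so $x$ is a direct summand of $W'$.
Next we cut $W'$ at $m=-n$.
The first part has no morphism to $x$, so $x$ is a direct summand of the second part.
Therefore $G_0=\bigoplus_{-n<p<d+n}G[-p]$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturated}]
The first assertion is essentially \cite{Orlov1} Proposition 1.21.
A given perfect complex has no morphism to $y_l$ for $l\gg0$.
Hence $\Hom_\cT(x,y)=\operatorname{colim}_l\Hom_\cC(x,y_l)$.
We have triangles $V^{-l}[l]\to y_l\to y_{l+1}$,
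and $\Hom_\cC(x,V^{-l}[j])=0$ for $j$ larger than a constant which depends only on $x$.
Thus the system stabilizes, and the colimit is finite dimensional.

For the second assertion we follow \cite{BvdB}.
We set $H_0=H$ and
\[
H_{j+1}=\cone(\Hom(G_0,H_j)\otimes G_0\to H_j).
\]
By induction, each $H_j$ satisfies the same assumption as $H$,
and $x_j=\fib(H\to H_j)$ belongs to $\cT$.
Any morphism $G_0\to H_j$ becomes zero in $H_{j+1}$.
By Lemma~\ref{noshift}, any morphism from an object of $\cT$ to $H_j$ becomes zero in $H_{j+n}$.

Let $h(M)$ denote the functor $\Hom(\bullet,M)$ on $\cT$.
Since $h(H)\to h(H_n)$ is zero, $h(x_n)\to h(H)$ is surjective.
Its kernel is the image of $h(H_n[-1])$.
This image vanishes in $h(x_{2n})$, because $H_n[-1]\to x_n\to x_{2n}$ factors through
$H_n[-1]\to H_{2n}[-1]$.
Hence $h(x_{2n})\to h(H)$ has a section.
By the Yoneda lemma there is a direct summand $x$ of $x_{2n}$ in $\overline\cT$ such that
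$h(x)\to h(H)$ is bijective.
Then $x\to H$ is an isomorphism.
\end{proof}

\section{Kernels and the obstruction class}

Let $A,B$ be Gorenstein models.
We write
\[
\cA=D^b(A),\quad \cB=D^b(B),\quad \cC=D^b(B^{\op}\otimes A),\quad \cP=\Perf(B^{\op}\otimes A).
\]
Let $\cR\subset\cC$ be the thick subcategory of bimodules which are perfect over $A$ and over $B$.
It contains $\cP$.
If $A,B$ correspond to schemes $X,Y$, then $\cP=\Perf(Y\times X)$, and $\cR$ consists of the
Fourier--Mukai kernels which are relatively perfect over both factors.

By (G1) and (G4) we have an equivalence $\Ind\cC\cong\Fun(\cB,\Ind\cA)$, $K\mapsto F_K$, given by
\begin{equation}\label{FK}
\RHom(a,F_K(b))=\RHom(b^\vee\otimes a,K)\qquad(a\in\cA,\ b\in\cB).
\end{equation}
For $K=B\otimes A$ we have $F_K(b)=b\otimes_kA$.
Hence $F_K$ takes values in $\Perf(A)$ if $K\in\cP$, and in $\Ind\Perf(A)$ if $K\in\Ind\cP$.
If $K\in\cC$, then $F_K(B)$ is $K$ regarded as an $A$-module.
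If moreover $K$ is perfect over $B$, then $F_K(b)=b\otimes_BK$.

\begin{Lem}\label{functors}
$K\mapsto F_K$ identifies $\cR$ with the category of functors $\cB\to\cA$ which preserve perfect objects.
Any such functor has a left and a right adjoint, and they also preserve perfect objects.
\end{Lem}

\begin{proof}
If $K\in\cR$, then $\bullet\otimes_BK$ is such a functor.
Conversely, let $F$ be such a functor.
By (S1) and (G3), we have $F=F_K$ for some $K\in\cC$.
Then $K=F(B)$ is perfect over $A$.
Since $\RHom_{B^{\op}}(b^\vee,K)=\RHom(A,F(b))$ is finite for all $b$, it is perfect over $B$ by (G2).

The functor $\rho=\RHom_A(K,\bullet):\cA\to\cB$ is right adjoint to $F$.
If $p$ is perfect, then $\RHom(b,\rho p)=\RHom(Fb,p)$ is finite for all $b$, so $\rho p$ is perfect by (G2).
We obtain the left adjoint by passing to the opposite categories, using (G1).
\end{proof}

\begin{Thm}\label{kernel}
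The natural functor
\[
\cR/\cP\to\Fun(\Dsg(B),\Dbar(A))
\]
is fully faithful, and every object $\Phi$ of the target is a direct summand of an object in its image.
There is a class $o(\Phi)\in K_{-1}(\cP)$ which vanishes if and only if $\Phi$ belongs to the image.
\end{Thm}

\begin{proof}
Let $\cN\subset\Ind\cC$ be the subcategory of objects $H$ such that $\RHom(b^\vee\otimes a,H)=0$
whenever $a$ or $b$ is perfect.
By (\ref{FK}) we have
\[
\Fun(\Dsg(B),\Ind\Dsg(A))=\cN\subset\cP^\perp=\Ind(\cC/\cP).
\]
For $K\in\cC$ we have a triangle $\Gamma K\to K\to LK$ with $\Gamma K\in\Ind\cP$ and $LK\in\cP^\perp$.
Here $LK$ is the image of $K$ in $\cC/\cP$.

We claim that $LK\in\cN$ if and only if $K\in\cR$.
Consider the triangle
\begin{equation}\label{loc}
F_{\Gamma K}(b)\to F_K(b)\to F_{LK}(b).
\end{equation}
Its first term lies in $\Ind\Perf(A)$.
If $b=B$, then its last term is right orthogonal to $\Perf(A)$.
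Hence $F_{LK}(B)$ is the image of the $A$-module $K$ in $\Dsg(A)$.
Thus $LK$ is right orthogonal to all $B\otimes a$ if and only if $K$ is perfect over $A$.
Exchanging the factors $B^{\op}$ and $A$, we see that $LK$ is right orthogonal to all $b^\vee\otimes A$
if and only if $K$ is perfect over $B$.
This proves the claim.

If $K\in\cR$, then the last term of (\ref{loc}) is right orthogonal to $\Perf(A)$ for every $b$.
Hence $F_{LK}$ is the functor $\Dsg(B)\to\Dsg(A)$ induced by $F_K$.
Since $\cR/\cP$ is a full subcategory of $\cC/\cP$, the full faithfulness follows.

Let $\Phi:\Dsg(B)\to\Dbar(A)$ be a functor, and let $H\in\cN$ be the corresponding object.
The spaces
\[
\Hom(b^\vee\otimes a,H[j])=\Hom_{\Dbar(A)}(a,\Phi(b)[j])
\]
are finite dimensional by the first assertion of Theorem~\ref{saturated}.
The objects $b^\vee\otimes a$ classically generate $\cC$, so $\Hom(x,H)$ is finite dimensional for
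all $x\in\cC/\cP$.
By the second assertion of Theorem~\ref{saturated}, $H$ belongs to $\overline{\cC/\cP}$.
Then $H\oplus H[1]\cong LK$ for some $K\in\cC$, and $K\in\cR$ by the claim.

We have shown that $\Fun(\Dsg(B),\Dbar(A))=\overline{\cR/\cP}$.
The localization theorem (\cite{Schlichting}) gives an exact sequence
\[
K_0(\cR)\to K_0(\overline{\cR/\cP})\xrightarrow{\partial}K_{-1}(\cP),
\]
and we define $o(\Phi)=\partial[\Phi]$.
By \cite{Thomason} Theorem 2.1, an object of $\overline{\cR/\cP}$ belongs to $\cR/\cP$ if and only if
its class comes from $K_0(\cR/\cP)$, that is, from $K_0(\cR)$.
\end{proof}

\section{Semi-orthogonal decompositions from an equivalence}

Following \cite{Orlov2}, we denote by $\cG^{\hf}$ the subcategory of \emph{homologically finite}
objects of a category $\cG$, namely those $z$ such that $\RHom(z,z')$ is finite for all $z'$.
An \emph{enlargement} of $\cA=D^b(A)$ is an admissible embedding $i:\cA\to\cG$ such that
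${}^\perp\cA$ is smooth and proper.
Then $\cA^\perp\cong{}^\perp\cA$ is smooth and proper as well.

\begin{Lem}\label{hf}
Let $i:\cA\to\cG$ be an enlargement.
Then $z\in\cG^{\hf}$ if and only if $i^Lz$ is perfect.
The functors $i$ and $i^L$ induce mutually inverse equivalences between $\Dsg(A)$ and $\cG/\cG^{\hf}$.
\end{Lem}

\begin{proof}
Any $z$ fits in a triangle $z'\to z\to ii^Lz$ with $z'\in{}^\perp\cA$.
If $\kappa\in{}^\perp\cA$, then $\RHom(\kappa,z)=\RHom(\kappa,z')$ is finite.
Thus ${}^\perp\cA\subset\cG^{\hf}$.
Since $\RHom(ix,z)=\RHom(x,i^Rz)$, we have $ix\in\cG^{\hf}$ if and only if $x$ is perfect.
Both assertions now follow from the triangle.
\end{proof}

Therefore a \emph{common enlargement} $i_A:\cA\to\cG\leftarrow\cB:i_B$ induces an equivalence
$\Dsg(B)\cong\cG/\cG^{\hf}\cong\Dsg(A)$.
The following is our main result:

\begin{Thm}\label{main}
Let $A,B$ be Gorenstein models, and let $\Phi:\Dbar(B)\to\Dbar(A)$ be an equivalence.
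Then the following are equivalent.
\begin{enumerate}
\item $o(\Phi)=0$.
\item $\Phi$ is induced by a functor $\pi:\cB\to\cA$ which preserves perfect objects.
\item $\Phi$ is induced by a common enlargement $\cG$ of $\cA$ and $\cB$.
\end{enumerate}
If they hold, then we can take $\cG=\langle\cB,\cS,\cS\rangle$, where $\cS$ is any smooth and proper
category containing $\Perf(A)$ as a full subcategory.
\end{Thm}

Such a category $\cS$ always exists.
For a scheme $X$ we take the categorical resolution of \cite{KL};
if $X$ has rational singularities, then the derived category of a projective resolution will do.
For a finite dimensional algebra $R$ with radical $J$, we take the derived category of Auslander's
algebra $\mathrm{End}(\bigoplus_pR/J^p)$, which has finite global dimension.

We need three lemmas.
The first one factors the error term which will occur.

\begin{Lem}\label{factor}
Let $\Omega\in\Perf(A^{\op}\otimes A)$, and let $\cS$ be as in the theorem.
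Then $F_\Omega\cong at$ for functors $t:\cA\to\cS$ and $a:\cS\to\cA$, where $t$ has a left adjoint $c$
with values in $\Perf(A)$.
\end{Lem}

\begin{proof}
Let $\iota:\Perf(A)\to\cS$ be the embedding.
We set $t=\iota F_\Omega$ and $a=\RHom(\iota A,\bullet)$.
Then $a\iota$ is the inclusion $\Perf(A)\subset\cA$, so $at\cong F_\Omega$.
For $s\in\cS$, we have to show that $y\mapsto\RHom(s,\iota F_\Omega(y))$ is corepresented by a perfect object.
If $\Omega=A\otimes A$, then this functor is $\RHom(A,y)\otimes\RHom(s,\iota A)$, and the second factor is finite.
The general case follows by taking cones and direct summands.
\end{proof}

Next we recall the gluing of categories (cf.\ \cite{KL}).
Let $\cS$ be smooth and proper, and let $g:\cS\to\cG$ be a functor.
We denote by $\cG[g]$ the category of triples $(x,s,\mu)$ with $x\in\cG$, $s\in\cS$ and $\mu:gs\to x$.
Its morphisms are given by
\begin{equation}\label{comma}
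\RHom((x,s,\mu),(x',s',\mu'))=\RHom(x,x')\times_{\RHom(gs,x')}\RHom(s,s').
\end{equation}
We have fully faithful functors
\[
i(x)=(x,0,0),\qquad j(s)=(gs,s,\id),\qquad e(s)=(0,s[-1],0),
\]
and a triangle $e\to ig\to j$.
The adjoints of $i$ are $i^R(x,s,\mu)=x$ and $i^L(x,s,\mu)=\cone(\mu)$.
Thus $\cG[g]=\langle i\cG,j\cS\rangle$, and $e\cS$ is the kernel of $i^R$.

\begin{Lem}\label{glue}
If $\cG$ is smooth and is an enlargement of $\cB$, then the same holds for $\cG[g]$.
\end{Lem}

\begin{proof}
The bimodule $\RHom(ix,js)=\RHom(x,gs)$ is perfect by (S1).
By (S2), $\cG[g]$ and its semi-orthogonal components are smooth.
The left orthogonal of $\cB$ in $\cG[g]$ is $\langle i({}^\perp\cB),j\cS\rangle$.
It is proper because ${}^\perp\cB\subset\cG^{\hf}$.
\end{proof}

\begin{Lem}\label{extend}
Let $\pi:\cG\to\cA$ and $c:\cS\to\cA$ be functors with right adjoints $\rho$ and $t$, and let
\[
a\to\pi g\xrightarrow{\gamma}c
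\]
be a triangle of functors $\cS\to\cA$.
Let $\gamma^\flat:gt\to\rho$ be adjoint to the composite $\pi gt\to ct\to\id$.
Then $\pi$ extends to a functor $\pi':\cG[g]\to\cA$ which sends $e\to ig\to j$ to the given triangle.
It has a right adjoint $\rho'=(\rho,t,\gamma^\flat)$, and
\[
\pi'\rho'\cong\cone(at\to\pi gt\xrightarrow{\pi\gamma^\flat}\pi\rho).
\]
The composite $\pi\rho\to\pi'\rho'\to\id$ is the counit of $(\pi,\rho)$.
\end{Lem}

\begin{proof}
We define $\pi'(x,s,\mu)$ to be the pushout of $\pi x\leftarrow\pi gs\to cs$.
Then
\[
\RHom(\pi'(x,s,\mu),y)=\RHom(x,\rho y)\times_{\RHom(gs,\rho y)}\RHom(s,ty).
\]
By (\ref{comma}), $\rho'$ is the right adjoint, and its counit is induced by those of $(\pi,\rho)$ and $(c,t)$.
Finally $\pi'\rho'$ is the pushout of $\pi\rho\leftarrow\pi gt\to ct$, which is the stated cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) and (2) are equivalent by Lemma~\ref{functors} and Theorem~\ref{kernel}.
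If (3) holds, then $\pi=i_A^Li_B$ satisfies (2) by Lemma~\ref{hf}.

We assume (2).
Let $\lambda$ and $\rho$ be the left and right adjoints of $\pi$.
They preserve perfect objects, so the adjunctions descend to the categories of singularities.
There all the units and counits are isomorphisms, because $\Phi$ is an equivalence.
By Lemma~\ref{functors}, we have $\fib(\pi\rho\to\id)=F_\Omega$ for an $A$-bimodule $\Omega$ which is
perfect on both sides.
Since it induces the zero functor on $\Dsg(A)$, the full faithfulness in Theorem~\ref{kernel} shows that
$\Omega$ is a perfect bimodule.
By Lemma~\ref{factor}, we obtain a triangle
\begin{equation}\label{error}
at\xrightarrow{\omega}\pi\rho\to\id,
\end{equation}
where $t$ has a left adjoint $c$ with perfect values.

We will extend $\pi$ twice.
The first extension has a section, and the second one has a fully faithful right adjoint.

\vskip 1pc

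\emph{Step 1.}
We set $g_1=\rho c\oplus\lambda a:\cS\to\cB$.
We define $a\to\pi g_1$ by its two components
\[
a\to atc\xrightarrow{\omega c}\pi\rho c,\qquad a\to\pi\lambda a,
\]
where the unlabeled arrows are units.
Let $c_1$ be its cone.
It has perfect values, since this is true for $\pi\rho c$ and for $\cone(a\to\pi\lambda a)$.
Hence $\RHom(c_1(\bullet),y)$ has finite values for every $y\in\cA$,
and $c_1$ has a right adjoint $t_1$ by (S1).
We apply Lemma~\ref{extend} to the triangle $a\to\pi g_1\to c_1$.
We obtain $\cG_1=\cB[g_1]$ with functors $i_1,j_1,e_1$, and an adjoint pair $(\pi_1,\rho_1)$.

We define $\sigma:\cA\to\cG_1$ by
\[
\sigma=\cone(e_1t\to i_1g_1t\to i_1\rho ct\to i_1\rho),
\]
where the second arrow is the projection and the third is the counit.
By the triangle identity for $(c,t)$, the functor $\pi_1$ sends this composite to $\omega$.
Hence (\ref{error}) gives an isomorphism $\pi_1\sigma\cong\id$,
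under which $\pi_1(i_1\rho\to\sigma)$ is the counit $\pi\rho\to\id$.
Let $\eta:\sigma\to\rho_1$ be adjoint to this isomorphism, and consider the triangle
\begin{equation}\label{N}
\sigma\xrightarrow{\eta}\rho_1\to N.
\end{equation}

The composite $i_1\rho\to\sigma\to\rho_1$ is adjoint to the counit $\pi\rho\to\id$.
So $i_1^R$ sends it to the identity of $\rho$.
Since $i_1^Re_1=0$, the functor $i_1^R$ also sends $i_1\rho\to\sigma$ to an isomorphism.
It follows that $i_1^RN=0$, that is,
\[
N\cong e_1t_2
\]
for a functor $t_2:\cA\to\cS$.
The $\cS$-components of $\sigma$ and $\rho_1$ are $t$ and $t_1$, so $t_2=\cone(t\to t_1)[1]$.
Hence $t_2$ has the left adjoint $c_2=\fib(c_1\to c)[-1]$, which has perfect values.

\vskip 1pc

\emph{Step 2.}
We define $g_2:\cS\to\cG_1$ by the cartesian square
\[
\begin{CD}
g_2 @>>> \rho_1c_2\\
@VqVV @VVV\\
e_1 @>>> e_1t_2c_2=Nc_2,
\end{CD}
\]
where the lower arrow is the unit.
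Let $\gamma_2$ be the composite $\pi_1g_2\to\pi_1\rho_1c_2\to c_2$, and let $a_2=\fib(\gamma_2)$.

We have $\fib(q)=\sigma c_2$ by (\ref{N}).
The composite $\pi_1\sigma c_2\to\pi_1g_2\to c_2$ is an isomorphism by the definition of $\eta$.
Therefore the composite
\begin{equation}\label{iso}
a_2\to\pi_1g_2\xrightarrow{\pi_1q}\pi_1e_1
\end{equation}
is also an isomorphism.

We apply Lemma~\ref{extend} to the triangle $a_2\to\pi_1g_2\to c_2$.
We obtain $\cG=\cG_1[g_2]$ with functors $i_2,j_2,e_2$, and an adjoint pair $(\pi_2,\rho_2)$.
The morphism $\gamma_2^\flat$ is the composite $g_2t_2\to\rho_1c_2t_2\to\rho_1$.
Its composite with $\rho_1\to N$ is therefore
\[
g_2t_2\xrightarrow{qt_2}e_1t_2\to e_1t_2c_2t_2\to e_1t_2,
\]
and this is equal to $qt_2$ by the triangle identity for $(c_2,t_2)$.
By (\ref{iso}), the composite $a_2t_2\to\pi_1\rho_1\to\pi_1N$ is an isomorphism.
Using (\ref{N}), we deduce that
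\[
\pi_1\sigma\to\pi_1\rho_1\to\cone(a_2t_2\to\pi_1\rho_1)=\pi_2\rho_2
\]
is an isomorphism.
Its composite with the counit $\pi_2\rho_2\to\id$ is the isomorphism $\pi_1\sigma\cong\id$.
Thus this counit is an isomorphism, and $\rho_2$ is fully faithful.
We have an SOD
\[
\cG=\langle\rho_2\cA,\cK\rangle,\qquad\cK=\ker(\pi_2).
\]

\vskip 1pc

\emph{Step 3.}
By (G3) and Lemma~\ref{glue}, $\cG$ is smooth and $i=i_2i_1:\cB\to\cG$ is an enlargement.
We prove that $\rho_2$ is also an enlargement.

The category $\cK$ is smooth by (S2).
The category ${}^\perp\cB$ is generated by the images of $i_2j_1$ and $j_2$.
Since $\pi_2i_2j_1=c_1$ and $\pi_2j_2=c_2$, we have $\pi_2({}^\perp\cB)\subset\Perf(A)$.
Let $z\in\cK$.
Applying $\pi_2$ to the triangle $z'\to z\to ii^Lz$ with $z'\in{}^\perp\cB$, we see that $\pi(i^Lz)$ is perfect.
Since $\Phi$ is an equivalence, $i^Lz$ is perfect.
Hence $z\in\cG^{\hf}$ by Lemma~\ref{hf}, and $\cK$ is proper.

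By (S2), the bimodule $(y,\kappa)\mapsto\RHom(\rho_2y,\kappa)$ on $\cA\times\cK$ is obtained by cones and
direct summands from bimodules $\RHom(y,y_0)\otimes\RHom(\kappa_0,\kappa)$.
The second factor is finite.
Hence $\RHom(\rho_2(\bullet),z)$ is representable on $\cA$ for $z\in\cK$.
The same holds for $z\in\rho_2\cA$, and therefore for all $z\in\cG$.
Thus $\rho_2$ has a right adjoint.

We conclude that $\cG$ is a common enlargement.
It induces $\Phi$ because $\rho_2^Li=\pi_2i=\pi$.
\end{proof}

Since the functors in (2) can be composed, we obtain:

\begin{Cor}\label{relation}
Having a common enlargement is an equivalence relation among the categories $D^b(A)$
of Gorenstein models.
\end{Cor}

\section{Decompositions with a finite dimensional algebra}

We apply Theorem~\ref{main} to a scheme and an algebra.
We recall that $\Dsg(R)$ is Karoubian for a finite dimensional algebra $R$ (\cite{Chen} Corollary 2.4),
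and that $\Dsg(X)$ is Karoubian if and only if $K_{-1}(X)=0$ (see \cite{KPS} \S2).

\begin{Thm}\label{algebra}
Let $X$ be a Gorenstein projective scheme such that
\begin{equation}\label{HH}
HH_{-i}(X/k)=0\qquad\text{for all }i\ge2,
\end{equation}
and let $R$ be a Gorenstein finite dimensional algebra.
Then the following are equivalent.
\begin{enumerate}
\item $\Dbar(X)\cong\Dsg(R)$ and $K_{-1}(X)=0$.
\item $D^b(X)$ and $D^b(R)$ have a common enlargement.
\item They have a common enlargement of the form
\[
\cG=\langle D^b(X),E_1,\dots,E_m\rangle=\langle\cT^\perp,\cT\rangle,\qquad\cT\cong D^b(R),
\]
where the $E_i$ are exceptional objects and $\cT^\perp\subset\cG^{\hf}$.
\end{enumerate}
\end{Thm}

For $m=0$, the statement (3) is the conclusion of \cite{Kawamata} Theorem 5.1.

\begin{proof}
(3) clearly implies (2).
If (2) holds, then $\Dsg(X)\cong\Dsg(R)$ by Lemma~\ref{hf}, and (1) follows.
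We assume (1), and let $\Phi:\Dbar(X)\to\Dsg(R)$ be an equivalence.

\vskip 1pc

We first prove that the group $K_{-1}(X\otimes R)$, which contains $o(\Phi)$, is zero.
Let $J$ be the radical of $R$.
We use the superscript ``rel'' for the fiber of the map from an invariant of $X\otimes R$ to that of
$X\otimes R/J$.
The group $K_{-1}(X\otimes R/J)$ is a sum of copies of $K_{-1}(X)=0$.
So it is enough to show that $K^{\mathrm{rel}}_{-1}=0$.

By Goodwillie's theorem on nilpotent ideals in $\mathbf Q$-algebras (\cite{Goodwillie}),
applied on affine open subsets and combined with the Mayer--Vietoris property, we have
\[
K^{\mathrm{rel}}_{-1}\cong HC^{\mathrm{rel}}_{-2}(X\otimes R/\mathbf Q).
\]
Let $M=HH^{\mathrm{rel}}(X\otimes R/\mathbf Q)$.
It is a homologically bounded below module over the dg algebra $HH(k/\mathbf Q)$,
which has no homology in negative degrees and has $H_0=k$.
Hence its lowest homology is the same as that of
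\[
M\otimes_{HH(k/\mathbf Q)}k\cong HH(X/k)\otimes_kHH^{\mathrm{rel}}(R/k).
\]
The last factor has no homology in negative degrees.
By (\ref{HH}), $M$ has no homology in degrees $\le-2$.
Then the same is true for the cyclic homology, by Connes' exact sequence.
Therefore $o(\Phi)=0$, and (2) follows from Theorem~\ref{main}.

\vskip 1pc

In order to obtain (3), we improve Lemma~\ref{factor} for $A=R$.
Let $R_0\subset R$ be a semisimple subalgebra which maps isomorphically onto $R/J$.
Up to a shift, $\Omega$ is a complex of projective bimodules $U^p\otimes_{R_0}R$, $0\le p\le l$,
where the $U^p$ are $(R,R_0)$-bimodules which are projective over $R$.
Let $S\subset M_{l+1}(R)$ be the algebra of lower triangular matrices with diagonal entries in $R_0$,
and let $\epsilon_0,\dots,\epsilon_l$ be the diagonal idempotents.
The indecomposable projective $S$-modules form a full exceptional collection of $\cS=\Perf(S)$.

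The functor $a=\bullet\otimes_SR^{l+1}:\cS\to\Perf(R)$ sends $\epsilon_pS$ to $R$.
It is bijective on the morphisms $\epsilon_pS\to\epsilon_{p'}S$ for $p<p'$.
Hence $\Omega$ lifts to a complex $T$ of projective $(R,S)$-bimodules $U^p\otimes_{R_0}\epsilon_pS$.
For $t=\bullet\otimes_RT$ we have $at\cong F_\Omega$.
As in Lemma~\ref{factor}, $t$ has a left adjoint with perfect values.

We carry out Steps 1--3 with this factorization.
Then $\cG=\langle D^b(X),\cS,\cS\rangle$ has the required form, with $\cT=\rho_2D^b(R)$.
It remains to prove that $\cT^\perp\subset\cG^{\hf}$.

Since $a$ now has perfect values, so does $g_1$.
From the defining triangles we see successively that $e_1$, $\sigma c_2$, $g_2$ and $e_2$ have
homologically finite values.
The images of $i_2e_1$ and $e_2$ generate $D^b(X)^\perp$, so $D^b(X)^\perp\subset\cG^{\hf}$.
Let $z\in\cT^\perp$.
Since $\cT^\perp$ is proper, $\RHom(z',z)$ is finite for all $z'\in\cG$.
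Hence $i^Rz$ is perfect by (G2).
The cone of $ii^Rz\to z$ belongs to $D^b(X)^\perp$, and we conclude that $z\in\cG^{\hf}$.
\end{proof}

The condition (\ref{HH}) is easy to check in low dimensions:

\begin{Prop}\label{low}
The condition (\ref{HH}) holds if $\dim X\le2$ and $H^2(\cO_X)=0$.
It also holds if $X$ is a Gorenstein $3$-fold with canonical singularities such that
$H^2(\cO_X)=H^3(\cO_X)=0$, for example a rationally connected one.
\end{Prop}

\begin{proof}
We have $HH_{-i}(X/k)=\bigoplus_pH^{p+i}(X,\bigwedge^p\mathbf L_X)$ for the cotangent complex $\mathbf L_X$
(\cite{BF}).
The terms with $p+i>\dim X$ vanish.
This proves the first assertion.

For a $3$-fold, the only remaining term is $H^3(\mathbf L_X)=H^3(\Omega^1_X)$.
It is dual to $\Hom(\Omega^1_X,\omega_X)$, which is the space of $2$-forms on the smooth locus of $X$.
These forms extend to a resolution $X'$ by \cite{GKKP}.
Thus the dimension is $h^0(\Omega^2_{X'})=h^2(\cO_{X'})=h^2(\cO_X)=0$.
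\end{proof}

\section{Examples}

\subsection{A local-to-global principle}

Let $X$ be a Gorenstein projective variety with isolated singular points $P_1,\dots,P_r$.
The restriction functors give an equivalence $\Dbar(X)\cong\prod_i\Dsg(\hat\cO_{X,P_i})$
(\cite{Orlov3}, see also \cite{KPS} \S2).
Therefore Theorem~\ref{algebra} implies the following.

\begin{Cor}\label{local}
Assume that $X$ satisfies (\ref{HH}), and that $\Dsg(\hat\cO_{X,P_i})\cong\Dsg(R_i)$ for
Gorenstein finite dimensional algebras $R_i$.
Then $X$ has a decomposition as in Theorem~\ref{algebra}~(3) with $R=\prod_iR_i$
if and only if $K_{-1}(X)=0$.
\end{Cor}

By Corollary~\ref{relation}, two such varieties with the same $R$ and with $K_{-1}=0$
have a common enlargement.
They need not be birational, or even of the same dimension.

\begin{Expl}
Suppose that $P_i$ is analytically isomorphic to the only singular point of a Gorenstein projective
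variety whose derived category has an SOD into $D^b(R_i)$ and perfect complexes.
Then the local assumption of the corollary holds at $P_i$.
Here $R_i$ is Gorenstein, because $\Perf(R_i)$ inherits a Serre functor (\cite{KPS}).

Thus a single example of a decomposition suffices for all varieties with the same singularity.
By \cite{Kawamata}, this applies to $3$-dimensional ordinary double points.
By \cite{KP}, it applies to the anticanonical cones over projective spaces, smooth quadrics,
del Pezzo surfaces of degree at least $5$, the quintic del Pezzo $3$-fold, and their products.
For a general variety with one such cone point, \cite{KP} assumes that an exceptional collection on the
exceptional divisor lifts to the resolution.
After exceptional objects are added, this assumption is replaced by (\ref{HH}) and $K_{-1}(X)=0$,
and any number of points of different types is allowed.
\end{Expl}

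\subsection{A non-zero obstruction}

We show that $o(\Phi)$ carries more information than $K_{-1}(X)$ and $K_{-1}(Y)$,
and that (\ref{HH}) cannot be dropped.
The argument is in the spirit of \cite{KO}.

\begin{Prop}\label{base}
Let $X$ be a Gorenstein projective variety of dimension $n\ge1$.
Assume that $D^b(X)$ and $D^b(R)$ have a common enlargement for a Gorenstein finite dimensional algebra $R$.
Then every section $s$ of $\omega_X$ vanishes at every singular point of $X$.
\end{Prop}

\begin{proof}
Let $\pi:D^b(R)\to D^b(X)$ be as in Theorem~\ref{main}~(2), with adjoints $\lambda$ and $\rho$.
Let $\mathsf S_X=\bullet\otimes\omega_X[n]$ and $\mathsf S_R=\bullet\otimes_RR^*$.
By the Serre duality, we have $\rho\mathsf S_X\cong\mathsf S_R\lambda$ on perfect objects.
The two functors then have the same kernel, so they are isomorphic by Lemma~\ref{functors}.
The composite
\[
\id\to\rho\pi\xrightarrow{s}\rho\mathsf S_X\pi[-n]\cong\mathsf S_R\lambda\pi[-n]\to\mathsf S_R[-n]
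\]
is given by a morphism of bimodules $R\to R^*[-n]$, hence it is zero.

On the categories of singularities, $\pi$ and $\rho$ are equivalences, and the first and last arrows are
isomorphisms.
Therefore $s:x\to x\otimes\omega_X$ is zero in $\Dsg(X)$ for every $x$.
If $s(P)\ne0$, then it is an isomorphism for $x=\cO_P$.
Hence $\cO_P$ is perfect, and $P$ is a smooth point.
\end{proof}

\begin{Expl}
Let $X\subset\mathbf P^3$ be a general quartic surface which contains a given line $\ell$ and is singular
at a given point $P\in\ell$.
Then $P$ is the only singular point, and it is an ordinary double point.
By Kn\"orrer periodicity, we have $\Dbar(X)\cong\Dsg(R)$ for $R=k[z]/(z^2)$.
This category has a single indecomposable object.
It is represented by $\cO_\ell$, since $\ell$ is a smooth curve through $P$ (cf.\ \cite{Kawamata} \S4).
Hence $\Dsg(X)$ is Karoubian, and $K_{-1}(X)=0$.

The same argument applies to the quadric cone $Y\subset\mathbf P^3$.
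Thus
\[
\Dsg(X)\cong\Dsg(R)\cong\Dsg(Y),\qquad K_{-1}(X)=K_{-1}(Y)=0.
\]
By Theorem~\ref{algebra}, $D^b(Y)$ and $D^b(R)$ have a common enlargement.
Since $\omega_X$ is trivial, $D^b(X)$ and $D^b(R)$ have none by Proposition~\ref{base}.
By Corollary~\ref{relation}, $D^b(X)$ and $D^b(Y)$ have none either.
Therefore $o(\Phi)\ne0$ in $K_{-1}(Y\times X)$ for every equivalence $\Phi:\Dsg(Y)\to\Dsg(X)$.
\end{Expl}

\end{document}
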